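# A Real-Variable Classification of Projectively Flat Finsler 2-spheres of Constant Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Bryant's theorem that, up to isometry, the projectively flat Finsler structures on the 2-sphere with curvature $K=1$ form a 2-parameter family. The complex quadratic form that determines such a structure is constructed directly, as the exponential of the potential of a closed 1-form. No holomorphic curves or algebraic geometry are used. I also determine the exact range of the two parameters, which is smaller than the range originally stated.

## 0. Introduction

Hilbert's Fourth Problem asks for the geometries in which straight lines are shortest paths. Its smooth version asks for the Finsler norms $F$, symmetric or not, whose geodesics are lines. By Beltrami's theorem, the Riemannian solutions have constant curvature. In general, as Hamel [Ha] showed, the condition on $F$ is a linear differential equation with a great many solutions, and constancy of the Finsler-Gauss curvature $K$ is a further restriction.

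Berwald [Be] found the differential equations that express this restriction. Funk [Fu2] showed that, when $K=1$, the local solutions on a surface depend on a holomorphic function. The local theory in all dimensions has since been developed by Shen [Sh], Li [Li], and Li, Liu and Zhang [LLZ]. Li and Zhao [LZ] study the completions of solutions defined on affine domains.

The global problem on the 2-sphere was solved by Bryant [Br1]. He showed that the solutions with $K=1$ form a 2-parameter family modulo diffeomorphism, gave a formula for them, and observed that only the round one is symmetric. He gave two arguments. The first uses Cartan's projective connection, the vanishing of a holomorphic cubic differential, and a Pfaffian system on a 13-manifold. The second uses Funk's local theory to map the space of geodesics onto a holomorphic curve in $\mathbb{CP}^2$, which algebraic geometry then shows to be a conic. The later treatments known to me, for higher dimensions [Br2] and for Weyl connections [Me], also rest on holomorphic curves or hypersurfaces.

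In this article, I obtain the equation of the conic by calculus. In homogeneous coordinates $(v,w)$ on the tangent bundle, $F$ is the imaginary part of a function $\lambda$ satisfying Berwald's equation $\lambda_v+\lambda\lambda_w=0$. The odd part $\lambda(v,w)-\lambda(v,-w)$ satisfies a *linear* equation, and integration over great circles shows that it is an exact 1-form $d\psi$. Differentiating $Q=e^{\psi}$ three times then gives zero. So $Q$ is a quadratic form, and $\lambda$ is a root of $Q(w-\lambda v)=0$.

Two ingredients of this argument should be credited. The complex form of Berwald's equations is standard in the local theory; see [Li] and [LLZ]. The exactness of the odd part of $F$ itself is due to Berck for the projective plane and to Álvarez Paiva in much greater generality; both results are described in [AP]. Proposition 2 below is a version of their result without convexity. I have not seen Berck's proof, and mine may be close to it. What I believe to be new is the use of this fact for $\lambda$ to produce $Q$.

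One statement of [Br1] has to be corrected. (I refer throughout to the arXiv version.) Theorems 9 and 10 there assert that every conic without real points gives a Finsler structure, so that the parameters fill the triangle $|q|\le p<\pi/2$. In fact, the resulting norm is strongly convex exactly when $3p+|q|<\pi$, and it violates the triangle inequality when $3p+|q|>\pi$. The formula and the number of parameters are unaffected. Theorem 4 is the classification with the correct range.

In §1, I recall the definition of $K$. In §2, I reduce the problem to Berwald's equation on the standard sphere, including the case of Bryant's generalized Finsler structures. In §3, which is the core of the proof, I construct $Q$. In §4, I verify the examples and complete the classification. Apart from Cartan's definition of $K$ and standard facts about covering spaces, everything used is proved. All structures are smooth.

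## 1. Finsler Surfaces

This section fixes terminology and recalls how $K$ governs variations of geodesics.

### 1.1. The canonical framing

A *Finsler structure* on an oriented surface $M$ is a hypersurface $\Sigma\subset TM$ such that $\pi:\Sigma\to M$ is a surjective submersion whose fibers are closed, strongly convex curves around the origin. *Strongly convex* means convex with nowhere vanishing curvature, which is needed for $K$ to be defined. The associated norm $F$ is the positively homogeneous function equal to $1$ on $\Sigma$.

**Theorem 1 (Cartan [Ca]).** *There is a framing $(X_1,X_2,X_3)$ of $\Sigma$ such that $\pi'(X_1(u))=u$, $\pi'(X_3)=0$, and*
$$
[X_3,X_1]=X_2,\qquad [X_1,X_2]=KX_3,\qquad [X_2,X_3]=X_1+IX_2+JX_3 \tag{1.1}
$$
*for some functions $I,J,K$. It is unique, even locally, up to changing the signs of $X_2$ and $X_3$ together. The integral curves of $X_1$ project to the unit speed geodesics.*

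This defines $K$. Following [Br1], any framing of a 3-manifold that satisfies (1.1) is called a *generalized Finsler structure*.

### 1.2. The Jacobi equation

The variation field $xX_1+yX_2+zX_3$ of a family of integral curves of $X_1$ is invariant under the flow of $X_1$. By (1.1), $y'=z$ and $z'=-Ky$, so
$$
y''+Ky=0. \tag{1.2}
$$

## 2. Projective Flatness

In this section, the problem is transferred to the standard sphere and written there as one first order equation. The results are known, but their proofs are short and I include them.

### 2.1. The flat model

Let $V=\mathbb R^3$, with its dot and cross products, and let $\mathbb S=(V\setminus\{0\})/\mathbb R^+$. Write $[v]$ for a point of $\mathbb S$, and $[v,w]$ for the velocity of $t\mapsto[v+tw]$ at $t=0$. A *line* is the image in $\mathbb S$ of a plane $\xi^\perp\subset V$.

Let $\mathbb U$ be the bundle of oriented tangent directions of $\mathbb S$. It is diffeomorphic to $\mathrm{SO}(3)$, and $\pi_1(\mathbb U)=\mathbb Z_2$ is generated by the tangential lift of any oriented line.

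A *flat chart* of a generalized Finsler structure is a local diffeomorphism $\delta$ from an open subset of $\Sigma$ to $\mathbb U$ with two properties. It takes integral curves of $X_3$ into fibers, and it takes integral curves of $X_1$ into tangential lifts of oriented lines, preserving their direction. (The direction can always be arranged by reversing all tangent directions.) I write $f$ for $\delta$ followed by the projection to $\mathbb S$.

The structure is *projectively flat* if flat charts cover $\Sigma$. This says that its geodesic path geometry is locally equivalent to that of the lines. It holds, in particular, for a Finsler surface covered by coordinate charts in which the geodesics are straight. A Finsler structure on $\mathbb S$ has *linear geodesics* if its geodesics are the lines.

**Lemma 1 (Lie).** *Let $\varphi$ be a local diffeomorphism from a connected open subset of $\mathbb S$ to $\mathbb S$. Suppose that at each point there is a nonempty open set of directions in which $\varphi$ takes short segments into lines. Then $\varphi([v])=[Av]$ for some $A\in\mathrm{GL}(3,\mathbb R)$, unique up to a positive factor.*

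*Proof.* In local affine coordinates $(u^1,u^2)$, lift $\varphi$ to a $V$-valued map $\Phi$, scaled so that $\det(\Phi,\Phi_1,\Phi_2)$ is constant. Subscripts denote derivatives, and repeated indices are summed. Write $\Phi_{jk}=\Gamma^l_{jk}\Phi_l+R_{jk}\Phi$.

By hypothesis, $\Gamma(y,y)\wedge y=0$ for an open set of $y\in\mathbb R^2$, and hence for all $y$. Thus $\Gamma^l_{jk}=a_j\delta^l_k+a_k\delta^l_j$. Constancy of the determinant gives $0=\Gamma^k_{jk}=3a_j$. The symmetry of $\Phi_{jkl}$ now gives $R_{jk}\Phi_l\equiv R_{jl}\Phi_k$ modulo $\Phi$, so $R=0$.

Therefore $\Phi$ is affine, and $\varphi$ is locally induced by a matrix $A$. The action of $A$ on any open set determines it up to a positive factor, so one matrix serves everywhere. ∎

### 2.2. Curvature along a line

Let $u(s)$ be an integral curve of $X_1$ in the domain of a flat chart. The curve $\gamma=f\circ u$ runs along a line with nonzero velocity. Rescaling any lift of $\gamma$ to $V$ therefore gives a lift $c(s)$ for which $\xi=c\times c'$ is constant.

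**Lemma 2 (Funk).** *This lift satisfies $c''+Kc=0$.*

*Proof.* Fix $\eta\in V$. Near any value of $s$, the lines $(\xi+\varepsilon\eta)^\perp$ are traced by a smooth family of integral curves of $X_1$. Choose lifts $c_\varepsilon$ to $V$ with $c_0=c$. Differentiating $(\xi+\varepsilon\eta)\cdot c_\varepsilon=0$ at $\varepsilon=0$ gives $\xi\cdot\dot c=-\eta\cdot c$.

Write $f'(X_2)=[c,n]$. This vector is transverse to $\gamma$, so $\xi\cdot n\ne0$. The $X_2$-component $y$ of the variation satisfies $\xi\cdot\dot c=y\,(\xi\cdot n)$. Hence $y=\rho\,(\eta\cdot c)$, where $\rho=-1/(\xi\cdot n)$ does not depend on $\eta$.

Since $\eta$ is arbitrary, $\rho c$ satisfies (1.2). It follows that $(\rho c)\times(\rho c)'=\rho^2\xi$ is constant, so $\rho$ is constant. ∎

### 2.3. Passing to the standard sphere

**Theorem 2.**

1. *Every projectively flat Finsler structure on $S^2$ is isometric to one on $\mathbb S$ with linear geodesics.*
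2. *Every projectively flat generalized Finsler structure with $K=1$ on a compact, simply connected 3-manifold is the double cover of a Finsler structure on $\mathbb S$ with linear geodesics and $K=1$.*

*Proof.* The transition map between two flat charts preserves fibers, so it locally covers a local diffeomorphism of $\mathbb S$. Lemma 1 shows that the transition map is locally the action on $\mathbb U$ of an element of $\mathrm{GL}(3,\mathbb R)/\mathbb R^+$. Such an element is determined by its action on any open set. By the monodromy principle, a simply connected, projectively flat $\Sigma$ therefore has a global flat chart $\delta$, the usual developing map. If $\Sigma$ is also compact, then $\delta$ is a covering of $\mathbb U$, necessarily with two sheets.

For (1), apply this to the universal cover of the unit tangent bundle. Its fibers over $S^2$ are connected, because $S^2$ is simply connected. So $f$ descends to a local diffeomorphism $S^2\to\mathbb S$ that takes geodesics into lines. This map is a covering, and hence a diffeomorphism.

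For (2), set $\nu=f'(X_1)$, a nonzero tangent vector pointing in the direction $\delta$. By Lemma 2, every integral curve of $X_1$ projects to a curve $[\cos s\,v_0+\sin s\,v_1]$. In time $2\pi$, therefore, $\nu$ returns to its initial value while $\delta$ traverses a generator of $\pi_1(\mathbb U)$. So $\nu$ takes the same value at the two points of each fiber of $\delta$. Thus $\nu$ double covers a smooth hypersurface in $T\mathbb S$ that meets each ray once.

Let a dot denote differentiation along $X_3$. By (1.1), $\dot\nu=f'(X_2)$, which is independent of $\nu$, and $\ddot\nu=-\nu-I\dot\nu$. The fibers of the hypersurface are therefore strongly convex. By the uniqueness in Theorem 1, $\nu$ carries the given framing to a canonical one. ∎

### 2.4. Berwald's equation

Let $W\subset V\times V$ be the connected open set of linearly independent pairs. A Finsler norm on $\mathbb S$ amounts to a smooth positive function $F$ on $W$ such that
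$$
F(av,aw+bv)=F(v,w),\qquad F(v,aw)=aF(v,w)\qquad(a>0,\ b\in\mathbb R), \tag{2.1}
$$
and whose Hessian $F_{ww}$ is a positive multiple of $\xi\xi^{t}$, where $\xi=v\times w$. The last condition is strong convexity. Subscripts $v$ and $w$ denote gradients. Set
$$
D=w^k\frac{\partial}{\partial v^k},\qquad P=\frac{DF}{2F}.
$$

The length $\int F(c,c')\,dt$ of a curve in $\mathbb S$ can be computed from any lift $c$. So the geodesics are linear exactly when the curves $v+tw$ satisfy the Euler-Lagrange equation, that is, when Hamel's equation $DF_w=F_v$ holds.

Suppose that it does. Along $v+tw$ one has $d/ds=F^{-1}D$, and the lift in Lemma 2 is $c=\sqrt F\,(v+tw)$. Its $v$-component gives $(\sqrt F)''+K\sqrt F=0$. Since $(\sqrt F)'=P/\sqrt F$, this reads
$$
KF^2=P^2-DP. \tag{2.2}
$$

**Proposition 1 (Berwald).** *A Finsler norm $F$ on $\mathbb S$ has linear geodesics and $K=1$ if and only if $F=\operatorname{Im}\lambda$ for a smooth function $\lambda:W\to\mathbb C$, positively homogeneous of degree one in $w$, that satisfies*
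$$
\lambda_v+\lambda\lambda_w=0. \tag{2.3}
$$
*In that case, $\lambda=-P+iF$, $\;D\lambda=-\lambda^2$, and $v\cdot\lambda_w=1$.*

*Proof.* Put $\lambda=-P+iF$ and $E=\lambda_v+\lambda\lambda_w$. Then
$$
\operatorname{Im}E=F_v-(PF)_w=\tfrac12(F_v-DF_w),
$$
so the geodesics are linear exactly when $E$ is real. When they are, (2.2) gives $D\lambda+\lambda^2=(K-1)F^2$.

Suppose that $E$ is real and $K=1$. Differentiating $D\lambda=-\lambda^2$ gives
$$
D\lambda_v=-2\lambda\lambda_v,\qquad D\lambda_w=-2\lambda\lambda_w-\lambda_v,
$$
and hence $DE=-3\lambda E$. The imaginary part of this equation is $0=-3FE$, so $E=0$.

Conversely, let $\lambda$ be any function as in the statement. The dot product of (2.3) with $w$ is $D\lambda=-\lambda^2$, whose imaginary part says that $\operatorname{Re}\lambda=-P$. The first paragraph then shows that the geodesics are linear and $K=1$.

Finally, $\lambda$ has degree $-1$ in $v$ by (2.1). The dot product of (2.3) with $v$ is therefore $-\lambda+\lambda\,(v\cdot\lambda_w)=0$. ∎

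## 3. The Quadratic Form

Equation (2.3) has many local solutions. In this section, I show that a global solution is a root of a quadratic equation. The global input is a linear statement, which I prove first.

### 3.1. A vanishing theorem

**Lemma 3 (Minkowski, Funk [Fu1]).** *A continuous even function $g$ on the unit sphere vanishes if its integral over every great circle does.*

*Proof.* Fix a unit vector $a$ and an integer $m\ge0$. Integrate $g(\xi)(a\cdot v)^{2m}$ over all orthonormal pairs $(v,\xi)$, using the rotation invariant measure. Integrating first in $\xi$ gives zero. Integrating first in $v$ gives a positive multiple of $\int g(\xi)\bigl(1-(a\cdot\xi)^2\bigr)^m d\xi$.

Taking linear combinations, $\int g(\xi)(a\cdot\xi)^{2m}d\xi=0$ for all $m$. As $m\to\infty$, the normalized weights $(a\cdot\xi)^{2m}$ concentrate at $\pm a$. Hence $g(a)+g(-a)=0$. ∎

**Proposition 2.** *Let $\sigma:W\to\mathbb C$ be smooth, and suppose that*

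1. *$\sigma(v,aw)=a\,\sigma(v,w)$ for all real $a\neq0$;*
2. *$v\cdot\sigma_w$ is constant;*
3. *$\sigma_{v^kw^l}$ is symmetric in $k$ and $l$.*

*Then $\sigma=D\psi$ for a smooth function $\psi:V\setminus\{0\}\to\mathbb C$.*

*Proof.* By (1) and (2), the symmetric matrix $H=\sigma_{ww}$ annihilates $w$ and $v$. Thus $H=h\,\xi\xi^t$, where $\xi=v\times w$ and $h$ is a smooth function on $W$. Moreover, using (3) in the second computation,
$$
v^j\partial_{w^j}H_{kl}=\partial_{w^k}(Hv)_l=0,\qquad
w^j\partial_{v^j}H_{kl}=w^j\sigma_{v^kw^jw^l}=\partial_{v^k}(Hw)_l=0 .
$$
So $h$ is invariant under the shears $(v,w)\mapsto(v,w+bv)$ and $(v,w)\mapsto(v+bw,w)$. These generate $\mathrm{SL}(2,\mathbb R)$, whose orbits in $W$ are the fibers of the submersion $(v,w)\mapsto\xi$. Hence $h$ is a smooth function of $\xi$ alone. By (1), it is odd.

Fix a unit vector $v$. Let $w(\theta)$ run around the unit circle of $v^\perp$ with $w'=v\times w=\xi$. Then $\xi$ also runs around this circle at unit speed, and
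$$
\int_0^{2\pi}h(\xi)\,\xi\,d\theta=\int_0^{2\pi}Hw'\,d\theta=\int_0^{2\pi}\frac{d}{d\theta}\,\sigma_w\bigl(v,w(\theta)\bigr)\,d\theta=0 .
$$
The components of $h(\xi)\xi$ are even, so $h$ vanishes on the unit sphere by Lemma 3. By homogeneity, $H=0$ everywhere.

Since $V\setminus\mathbb Rv$ is connected, $\sigma_w$ is a function $\alpha(v)$ of $v$ alone, and $\sigma=\alpha(v)\cdot w$. By (3), the 1-form $\alpha\cdot dv$ is closed. It is exact because $V\setminus\{0\}$ is simply connected. ∎

### 3.2. Construction of the form

For $|q|\le p<\pi/2$ and $v=(v_1,v_2,v_3)$, set
$$
Q_{p,q}(v)=e^{ip}v_1^2+e^{iq}v_2^2+e^{-ip}v_3^2 .
$$

**Theorem 3.** *Let $F$ be a Finsler norm on $\mathbb S$ with linear geodesics and $K=1$, and let $\lambda=-P+iF$. There is a complex quadratic form $Q$ such that, for every $(v,w)\in W$, the number $\lambda(v,w)$ is the only root $z$ of $Q(w-zv)=0$ in the upper half-plane. After a real linear change of coordinates, $Q$ is a constant multiple of some $Q_{p,q}$.*

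*Proof.* Set $\mu(v,w)=-\lambda(v,-w)$. This function has negative imaginary part. Like $\lambda$, it satisfies (2.3), $D\mu=-\mu^2$, and $v\cdot\mu_w=1$. The sum $\sigma=\lambda+\mu$ is odd in $w$, and
$$
v\cdot\sigma_w=2,\qquad \sigma_v=-\tfrac12(\lambda^2+\mu^2)_w .
$$
The second identity shows that $\sigma_{v^kw^l}$ is symmetric. So $\sigma=D\psi$ by Proposition 2. Put $Q=e^\psi$. Then
$$
DQ=(\lambda+\mu)\,Q,\qquad D^2Q=2\lambda\mu\,Q,\qquad D^3Q=0. \tag{3.1}
$$

Now $D^3Q$ is the third differential of $Q$ at $v$, evaluated on $(w,w,w)$. Hence $Q$ is a polynomial of degree at most two. It is homogeneous of degree two, since $v\cdot Q_v=(v\cdot\sigma_w)Q=2Q$. By Taylor's formula and (3.1), $Q(v+tw)=Q(v)(1+t\lambda)(1+t\mu)$, or equivalently
$$
Q(w-zv)=Q(v)\,(z-\lambda)(z-\mu). \tag{3.2}
$$
Since $Q(v)=e^{\psi(v)}\neq0$, this proves the first assertion.

Setting $z=0$ gives $Q(w)/Q(v)=\lambda\mu$. This is never a negative real number, because $0<\arg\lambda<\pi$ and $-\pi<\arg\mu<0$. For dependent nonzero $v$ and $w$, the ratio is positive. So $Q/|Q|$ maps the unit sphere onto a compact connected subset of the circle containing no two opposite points. Such a set is an arc of length less than $\pi$.

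After multiplying $Q$ by a constant, $\operatorname{Re}Q$ is therefore positive definite, and $\operatorname{Re}Q$ and $\operatorname{Im}Q$ can be diagonalized together. Scale the coordinates so that the three coefficients have modulus one, and order them by decreasing argument. Multiplying by another constant makes the first and last arguments opposite. The result is $Q_{p,q}$. ∎

## 4. Explicit Formulae

It remains to decide which of the forms $Q_{p,q}$ give Finsler structures, and when two of these are isometric.

### 4.1. The norms

Let $Q=Q_{p,q}$, and let $B$ be its symmetric bilinear form. With $\xi=v\times w$, Lagrange's identity gives
$$
\Delta:=Q(v)Q(w)-B(v,w)^2=e^{i(q-p)}\xi_1^2+\xi_2^2+e^{i(q+p)}\xi_3^2 .
$$
On $W$, therefore, $\Delta\neq0$ and $\arg\Delta$ takes exactly the values in $[q-p,\,q+p]\subset(-\pi,\pi)$. Powers of $\Delta$ will be principal values.

The roots of $Q(w-zv)=0$ are $\bigl(B(v,w)\pm i\sqrt\Delta\bigr)/Q(v)$. Neither is ever real, since $\operatorname{Re}Q$ is positive definite. At $(v,w)=(e_1,e_3)$ they equal $\pm ie^{-ip}$. As $W$ is connected, the plus sign always gives the root $\lambda$ in the upper half-plane, and the other root is $-\lambda(v,-w)$. The imaginary part of $\lambda$ is
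$$
F_{p,q}(v,w)=\operatorname{Re}\left[\frac{\sqrt{Q(v)Q(w)-B(v,w)^2}-iB(v,w)}{Q(v)}\right]. \tag{4.1}
$$
This is the formula of [Br1, Theorem 10]. It defines a smooth positive function on $W$ that satisfies (2.1).

**Proposition 3.** *The function $F_{p,q}$ is strongly convex if and only if $3p+|q|<\pi$. In that case, it has linear geodesics and $K=1$.*

*Proof.* Fix $v$. Then $\Delta$ is a quadratic form in $w$, with bilinear form
$$
\beta(w,u)=Q(v)B(w,u)-B(v,w)B(v,u).
$$
The second derivative of $\sqrt\Delta$ at $w$ in a direction $u$ is $\bigl(\beta(w,w)\beta(u,u)-\beta(w,u)^2\bigr)\Delta^{-3/2}$.

Consider the Gram matrix of $v,w,u$ with respect to $B$. Its determinant is $e^{iq}(\xi\cdot u)^2$. Clearing its first column by row operations shows that $Q(v)$ times this determinant equals $\beta(w,w)\beta(u,u)-\beta(w,u)^2$. Since $B(v,w)$ is linear in $w$, it follows from (4.1) that
$$
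(F_{p,q})_{ww}=\operatorname{Re}\bigl(e^{iq}\Delta^{-3/2}\bigr)\,\xi\xi^t. \tag{4.2}
$$
The argument $q-\tfrac32\arg\Delta$ takes exactly the values in the interval
$$
\bigl[-\tfrac12(3p+q),\ \tfrac12(3p-q)\bigr],
$$
which contains $0$. The cosine is positive on this whole interval if and only if $3p+|q|<\pi$.

For the second assertion, put $\zeta=w-\lambda v$. Differentiating $Q(\zeta)=0$ gives
$$
B(\zeta,v)\,d\lambda=B(\zeta,\,dw-\lambda\,dv),
$$
where $B(\zeta,v)=-i\sqrt\Delta\ne0$. Hence $\lambda_v=-\lambda\lambda_w$, and Proposition 1 applies. ∎

### 4.2. The classification

**Theorem 4.** *Let $\Omega=\{(p,q):|q|\le p,\ 3p+|q|<\pi\}$.*

1. *For each $(p,q)\in\Omega$, formula (4.1) defines a Finsler structure on $\mathbb S$ with linear geodesics and $K=1$.*
2. *Every projectively flat Finsler structure on $S^2$ with $K=1$ is isometric to $F_{p,q}$ for exactly one $(p,q)\in\Omega$.*
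3. *The only symmetric one among these is the round metric $F_{0,0}$.*
4. *If a compact connected 3-manifold with finite fundamental group carries a projectively flat generalized Finsler structure with $K=1$, then its universal cover is the double cover of one of these structures.*

*Proof.* Assertion (1) is Proposition 3. Assertion (4) and the existence of $(p,q)$ in (2) follow from Theorem 2, Theorem 3 and Proposition 3.

For uniqueness, suppose that $F_{p,q}$ and $F_{p',q'}$ are isometric. An isometry takes lines to lines, so by Lemma 1 it is induced by a matrix $A$. By Proposition 1, a norm determines its function $\lambda$, and hence also
$$
\frac{DQ}{Q}=\lambda(v,w)-\lambda(v,-w), \tag{4.3}
$$
the sum of the two roots. Therefore $Q_{p',q'}\circ A=\kappa\,Q_{p,q}$ for a constant $\kappa\ne0$. The values of $Q_{p,q}$ fill the sector $|\arg z|\le p$, so $p'=p$ and $\kappa>0$. Taking determinants gives $e^{iq'}(\det A)^2=\kappa^3e^{iq}$, so $q'=q$.

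The imaginary part of (4.3) reads $F(v,w)-F(v,-w)=D\arg Q$. Thus $F_{p,q}$ is symmetric exactly when $\arg Q_{p,q}$ is constant, that is, when $p=q=0$. In that case (4.1) is $|v\times w|/|v|^2$, the round metric. ∎

*Remarks.* First, the curve $Q=0$ is Bryant's conic. If $[\cos s\,v_0+\sin s\,v_1]$ has unit speed, then $F(v_0+tv_1,v_1)=1/(1+t^2)$. So $\lambda(v_0,v_1)=i$, and (3.2) gives $Q(v_0+iv_1)=0$. The correspondence of [Br1, Theorem 9] therefore holds for exactly those conics that are equivalent, by a real linear transformation, to $Q_{p,q}=0$ with $(p,q)\in\Omega$.

Second, the restriction to $\Omega$ can be seen in one tangent plane. By (4.2), the even function $t\mapsto F_{p,q}(e_1,e_2+te_3)$ has second derivative $\cos\frac12(3p+q)$ at $t=0$. For $(p,q)=(2\pi/5,0)$ this is negative, so for small $t\ne0$,
$$
F_{p,q}(e_1,e_2+te_3)+F_{p,q}(e_1,e_2-te_3)<F_{p,q}(e_1,2e_2).
$$
The triangle inequality fails, although the conic is smooth and has no real points. A positivity condition also appears in the duality of Lange and Mettler [LM] between Finsler spheres and Weyl connections.

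Finally, (4.1) is unchanged under $(v,w)\mapsto(-v,-w)$. As Bryant observed, each of these structures therefore descends to $\mathbb{RP}^2$.
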